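\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\ep}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\udim}{\operatorname{\overline{dim}}}

\begin{document}

\title[Lowering topological entropy over subsets]{Lowering topological entropy over subsets: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
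A topological dynamical system $(X,T)$ is \emph{hereditarily lowerable} if each closed set has closed subsets of all smaller covering entropies. It is D-\emph{hereditarily lowerable} if each Souslin set has subsets of all smaller dimensional (Bowen) entropies.

We characterize both properties. A system is D-hereditarily lowerable if and only if $X$ is a countable union of sets of finite dimensional entropy. In particular, every system with finite entropy is D-hereditarily lowerable. A system is hereditarily lowerable if and only if it satisfies a strictly stronger covering condition. Neither property is determined by the invariant measures. We also prove that in every system the dimensional entropy of a Souslin set is the supremum of that of its compact subsets.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the study of hereditary lowering begun by Huang, Ye and Zhang in \cite{HYZ1,HYZ2}.

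A \emph{topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact metric space $(X,d)$ and a homeomorphism $T$ of $X$. A set $K\subseteq X$ has a covering entropy $h(T,K)$ and a dimensional entropy $h^B(T,K)$, both going back to Bowen \cite{B1,B2}. In the terminology of \cite{HYZ1,HYZ2},
\begin{enumerate}
\item a closed set $K$ is \emph{lowerable} if every $h\in[0,h(T,K)]$ is the covering entropy of a closed subset of $K$, and $(X,T)$ is \emph{hereditarily lowerable} if all closed sets are lowerable;
\item a set $Z$ is D-\emph{lowerable} if every $h\in[0,h^B(T,Z)]$ is the dimensional entropy of a subset of $Z$, and $(X,T)$ is D-\emph{hereditarily lowerable} if all Souslin sets are D-lowerable.
\end{enumerate}

It is proved in \cite{HYZ2} that the whole space is always lowerable and D-lowerable, that asymptotically $h$-expansive systems are D-hereditarily lowerable, and that some systems with infinite entropy are not hereditarily lowerable. Recently Wang \cite{W2} settled two problems raised there. He showed that a t.d.s. with finite entropy is hereditarily lowerable, and that a t.d.s. carrying an ergodic measure of infinite entropy is not. As he points out, this does not classify the systems with infinite entropy.

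Less is known for dimensional entropy, which is the subject of \cite[Question 5]{HYZ2}. In a general system with finite entropy, a prescribed value could be reached inside a Souslin set only up to an error controlled by the tail entropy; see \cite[\S 5]{HYZ2}, and \cite{W1} for amenable groups. Thus the following questions remain.

\begin{ques}\label{q1}
Is every t.d.s. with finite entropy D-hereditarily lowerable?
\end{ques}

\begin{ques}\label{q2}
Which systems are D-hereditarily lowerable?
\end{ques}

\begin{ques}\label{q3}
Which systems are hereditarily lowerable?
\end{ques}

\begin{ques}\label{q4}
Is an ergodic measure of infinite entropy the only obstruction to these properties?
\end{ques}

We answer all four. The answers use two weakenings of finite entropy. Write $r_n(\ep,E)$ for the least number of Bowen balls of order $n$ and radius $\ep$ that cover $E$.

\begin{defn}\label{def}
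A set $Z\subseteq X$ has
\begin{enumerate}
\item \emph{$\sigma$-finite entropy} if it is a countable union of sets of finite dimensional entropy;
\item \emph{weakly finite entropy} if for every sequence $\ep_1,\ep_2,\dots$ of positive numbers there is $J\in\N$ such that, for each sufficiently large $n$, one can write $Z=Z_1\cup\dots\cup Z_J$ with
$$r_{\lceil n/j\rceil}(\ep_j,Z_j)\le e^n\qquad(1\le j\le J).$$
\end{enumerate}
\end{defn}

In (2) the pieces may depend on $n$ and may be empty. The condition says that the $j$-th piece looks like a set of entropy at most $j$, at scale $\ep_j$ and time $n/j$. It is reminiscent of Haver's property C in dimension theory \cite{Hav}. If $h(T,Z)<J$, it holds with $Z_J=Z$.

Our results are as follows. They hold in an arbitrary t.d.s.
\begin{enumerate}
\item A Souslin set of finite dimensional entropy contains \emph{compact} sets of every smaller dimensional entropy (Theorem \ref{thm-finite}). So Question \ref{q1} has a positive answer.
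\item $(X,T)$ is D-hereditarily lowerable if and only if $X$ has $\sigma$-finite entropy (Theorem \ref{thm-D}).
\item $(X,T)$ is hereditarily lowerable if and only if $X$ has weakly finite entropy (Theorem \ref{thm-C}).
\item Hereditary lowerability implies D-hereditary lowerability, but not conversely. Both can fail although all ergodic measures have finite entropy. In fact neither is determined by the invariant measures (Theorem \ref{thm-chain}).
\end{enumerate}
When the condition in (2) or (3) fails, there is a compact set of infinite entropy all of whose subsets have entropy $0$ or $+\infty$, for the corresponding notion of entropy.

One of our tools is a Frostman lemma for Souslin sets. It shows that the dimensional entropy of a Souslin set is always the supremum of that of its compact subsets (Corollary \ref{cor-FH}). Feng and Huang \cite[Theorem 1.2(ii)]{FH} proved this for systems with finite entropy, and left open whether the hypothesis could be removed.

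Section 2 collects definitions and two constructions which are used repeatedly. Section 3 contains the Frostman lemma. Questions \ref{q1}--\ref{q4} are then answered in Sections 4--7, in this order.

\section{Preliminary}

Fix a t.d.s. $(X,T)$. For $n\in\N=\{1,2,\dots\}$ put
$$d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy),\qquad B_n(x,\ep)=\{y\in X:d_n(x,y)\le\ep\}.$$
For a finite cover $\U$ of $X$ put $\U_0^{n-1}=\bigvee_{i=0}^{n-1}T^{-i}\U$, and let $\|\U\|$ be the largest diameter of a member of $\U$. The non-empty Souslin subsets of $X$ are exactly the continuous images of $\N^\N$. Souslin sets include the Borel sets, are closed under countable intersections, and are universally measurable \cite{Ke}.

\subsection{Covering entropy of subsets}

A set is \emph{$(n,\ep)$-separated} if its distinct points have $d_n$-distance greater than $\ep$. Let $s_n(\ep,E)$ be the largest cardinality of such a subset of $E$, so that $r_n(\ep,E)\le s_n(\ep,E)\le r_n(\ep/2,E)$. With $\log^+t=\log\max\{t,1\}$, the \emph{covering entropy} of $E$ is
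$$h(T,E)=\lim_{\ep\to0}r(\ep,E),\qquad\text{where}\quad r(\ep,E)=\limsup_{n\to\infty}\frac1n\log^+r_n(\ep,E).$$
One may use $s_n$ in place of $r_n$. The covering entropy of a finite union is the maximum of the entropies of its members. For countable unions we have the following substitute, a device of the kind used in \cite{YZ,HYZ1}.

\begin{lem}\label{lem-glue}
Let $K$ be compact and let $F_i\subseteq K$, $i\in\N$, be non-empty compact sets with $\diam F_i\to0$. Then there are an infinite set $S\subseteq\N$ and $x_0\in K$ such that $F_i\to\{x_0\}$ along $S$, and the compact set $F=\{x_0\}\cup\bigcup_{i\in S}F_i$ has the following property. If $E\subseteq F$ and $\lambda\ge0$ satisfy
\begin{enumerate}
\item[(a)] $h(T,E\cap F_i)\le\lambda$ for all $i\in S$, and
\item[(b)] for all $\ep,\eta>0$ and all sufficiently large $i\in S$, the bound $r_n(\ep,E\cap F_i)\le2e^{(\lambda+\eta)n}$ holds for every $n\in\N$,
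\end{enumerate}
then $h(T,E)\le\lambda$.
\end{lem}

\begin{proof}
A subsequence of $(F_i)$ converges to a point $x_0\in K$. Since $B_k(x_0,1/k)$ is a neighbourhood of $x_0$, we can choose $S=\{i_1<i_2<\cdots\}$ with $F_{i_k}\subseteq B_k(x_0,1/k)$. If $k>n\ge1/\ep$, then $F_{i_k}\subseteq B_n(x_0,\ep)$. Hence for $n\ge1/\ep$
$$r_n(\ep,E)\le1+\sum_{k\le n}r_n(\ep,E\cap F_{i_k}).$$
Apply (b) to the terms with $k$ large and (a) to the finitely many others. This gives $r(\ep,E)\le\lambda+\eta$.
\end{proof}

\subsection{Dimensional entropy of subsets}

Let $\U$ be a finite open cover. Define $h^B_\U(T,E)$ as the infimum of the $\lambda>0$ with the following property: for each $k\in\N$, the set $E$ is covered by countably many sets $E_i$, where $E_i$ lies in a member of $\U_0^{n_i-1}$, $n_i\ge k$, and $\sum_ie^{-\lambda n_i}<2^{-k}$. The \emph{dimensional entropy} of $E$ is $h^B(T,E)=\sup_\U h^B_\U(T,E)$. We shall use the standard facts (see \cite{B2,FH,HYZ2})
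$$h^B\Big(T,\bigcup_{i\in\N}E_i\Big)=\sup_{i\in\N}h^B(T,E_i),\qquad h^B(T,TE)=h^B(T,E)\le h(T,E).$$

It is convenient to restate the definition in terms of counting. Say that a sequence $(\F_n)$ of finite families of sets \emph{captures} $E$ if each point of $E$ lies in a member of $\F_n$ for infinitely many $n$. Let $h^B(\ep,E)$ be the infimum of the $\lambda>0$ such that $E$ is captured by families $\F_n$ of sets of $d_n$-diameter at most $\ep$, with $\#\F_n\le e^{\lambda n}$ for all large $n$. This quantity does not decrease as $\ep$ decreases.

\begin{lem}\label{lem-basic}
Let $E\subseteq X$.
\begin{enumerate}
\item $h^B(T,E)=\lim_{\ep\to0}h^B(\ep,E)$.
\item $E$ is contained in a Borel set of the same dimensional entropy.
\item Let $\mu$ be a Borel probability measure for which $E$ has positive outer measure. If $\mu(B_n(x,\ep))\le e^{-\lambda n}$ for all $x\in E$ and $n\ge N$, then $h^B(T,E)\ge\lambda$.
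\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\|\U\|\le\ep$ and $\lambda>h^B_\U(T,E)$. Pool the covers given by the definition for all $k$, and let $\F_n$ consist of the sets $E_i$ with $n_i=n$. Then $\#\F_n\le e^{\lambda n}$ and $(\F_n)$ captures $E$. Hence $h^B(\ep,E)\le h^B_\U(T,E)$. Conversely, let $\ep$ be smaller than a Lebesgue number of $\U$. If $(\F_n)$ captures $E$, then $\bigcup_{n\ge m}\F_n$ covers $E$ for every $m$. It follows that $h^B_\U(T,E)\le h^B(\ep,E)$.

(2) We may assume $h^B(T,E)<\infty$. For each $m$ take families capturing $E$, with $\ep=1/m$ and $\lambda=h^B(T,E)+1/m$, and replace their members by their closures. The points captured for every $m$ form the required Borel set.

(3) Suppose $h^B(\ep,E)<\lambda'<\lambda$ and take corresponding families $\F_n$. A member of $\F_n$ which meets $E$ lies in a ball $B_n(x,\ep)$ with $x\in E$. So the outer measure of $E$ is at most $\sum_{n\ge m}e^{(\lambda'-\lambda)n}$ for every large $m$, a contradiction.
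\end{proof}

\subsection{Symbolic codings}

Let $A$ be a finite alphabet. For $\omega\in A^\N$ let $\omega|_n$ be its initial word of length $n$. For a word $w$ let $|w|$ be its length and $[w]$ its cylinder. Give $A^\N$ the metric $e^{-\ell}$, where $\ell$ is the length of the longest common initial word. For $C\subseteq A^\N$ let $\dim C$ be the Hausdorff dimension. As in Lemma \ref{lem-basic}(1), it is the infimum of the $\lambda>0$ such that $C$ is captured by families of at most $e^{\lambda n}$ cylinders of length $n$. Put also
$$\udim C=\limsup_{n\to\infty}\frac1n\log^+\#\{\omega|_n:\omega\in C\}.$$

A general t.d.s. has no fine partitions with small boundaries, and our measures will not be invariant. We get around this by choosing a new random partition at each time. Partitions by balls of random radius are familiar from \cite{CKR}.

\begin{lem}\label{lem-code}
Let $\mu$ be a Borel probability measure on $X$ and let $\ep,\beta>0$. There are a finite alphabet $A$ with $\#A\ge2$, a compact set $L\subseteq\supp\mu$ with $\mu(L)>1-\beta$, and a continuous map $\pi:L\to A^\N$ such that:
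\begin{enumerate}
\item for $w\in A^n$, the set $\pi^{-1}[w]$ has $d_n$-diameter at most $\ep$;
\item for each $\eta>0$ there is $\rho>0$ such that, for all large $n$, every subset of $L$ of $d_n$-diameter at most $\rho$ meets at most $e^{\eta n}$ of the sets $\pi^{-1}[w]$, $w\in A^n$.
\end{enumerate}
Consequently, for every $E\subseteq L$,
\begin{equation}\label{eq-code}
h^B(\ep,E)\le\dim\pi E\le h^B(T,E),\qquad r(\ep,E)\le\udim\pi E\le h(T,E).
\end{equation}
\end{lem}

\begin{proof}
Choose points $z_1,\dots,z_q$, $q\ge2$, such that every point of $X$ is within $\ep/4$ of one of them, and let $A=\{1,\dots,q\}$. For $t\in[\ep/4,\ep/2]$ put
$$\xi_t(x)=\min\{a\in A:d(x,z_a)\le t\}.$$
The level sets of $\xi_t$ have diameter at most $\ep$. Let $t_1,t_2,\dots$ be independent and uniform on $[\ep/4,\ep/2]$. Define $\pi(x)_i=\xi_{t_i}(T^{i-1}x)$. Then (1) holds.

Call a time $i$ \emph{$m$-bad for $x$} if $|d(T^{i-1}x,z_a)-t_i|\le1/m$ for some $a$. If $i\le n$ is not $m$-bad for $x$ and $d_n(x,y)\le1/m$, then $\pi(y)_i=\pi(x)_i$. For fixed $x$ and $m$, the events that $i$ is $m$-bad for $x$ are independent, and each has probability at most $8q/(m\ep)$. By the strong law of large numbers and Fubini's theorem, we can fix $(t_i)$ so that, for $\mu$-a.e. $x$ and every $m$, the $m$-bad times have upper density at most $8q/(m\ep)$.

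By the theorems of Egorov and Lusin, there is a compact set $L\subseteq\supp\mu$ with $\mu(L)>1-\beta$ on which $\pi$ is continuous and the following holds. For each $m$ and all large $n$, every $x\in L$ has at most $9qn/(m\ep)$ times $i\le n$ which are $m$-bad. For such $x$ and $n$, the map $y\mapsto\pi(y)|_n$ takes at most $q^{9qn/(m\ep)}$ values on $L\cap B_n(x,1/m)$. This proves (2), with $\rho=1/m$ and $m$ large.

In each part of \eqref{eq-code}, the first inequality follows from (1) and the second from (2).
\end{proof}

\section{A Frostman lemma for Souslin sets}

In this section we construct one measure which satisfies infinitely many Frostman conditions, each at its own scale. For one condition on a compact set this is the dynamical Frostman lemma of Feng and Huang \cite{FH}, which adapts Howroyd's argument \cite{How}. We keep their weighted covers and their use of the Hahn--Banach theorem. We measure the weights in a reflexive norm, as in nonlinear potential theory \cite[\S 2.3]{AH}, and this makes Choquet's capacitability argument available. For related work on Hausdorff measures see \cite{Ro}.

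\begin{thm}\label{thm-frost}
Let $\lambda_1,\lambda_2,\dots\in[0,\infty)$. Let $\I$ be the $\sigma$-ideal generated by the sets $F\subseteq X$ such that $h^B(T,F)\le\lambda_j$ for some $j$. If $Z$ is a Souslin set and $Z\notin\I$, then there are a Borel probability measure $\mu$ with $\supp\mu\subseteq Z$, and numbers $\ep_j>0$ and $N_j\in\N$, such that
$$\mu(B_n(x,\ep_j))\le e^{-\lambda_jn}\qquad\text{for all }x\in X,\ j\in\N,\ n\ge N_j.$$
\end{thm}

\begin{proof}
A \emph{list} is a finite, possibly empty, sequence $\Lambda=((\U_j,N_j))_{j\le J}$, where $\U_j$ is a finite open cover and $N_j\in\N$. Consider the real families $c=(c_{j,n,U})$, indexed by $j\le J$, $n\ge N_j$ and $U\in(\U_j)_0^{n-1}$, for which
$$\|c\|=\bigg(\sum_{j,n}\Big(e^{-\lambda_jn}\sum_U|c_{j,n,U}|\Big)^2\bigg)^{1/2}<\infty.$$
They form an $\ell^2$-sum of finite-dimensional spaces, hence a reflexive Banach space. A \emph{weight} is a non-negative element $c$ of this space. We put $Gc=\sum c_{j,n,U}1_U:X\to[0,\infty]$. With the convention $\inf\emptyset=\infty$, define
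\begin{align*}
\gamma_\Lambda(E)&=\inf\{\|c\|:c\text{ is a weight and }Gc\ge1\text{ on }E\},\\
\gamma^*_\Lambda(E)&=\inf_{F\in\I}\gamma_\Lambda(E\setminus F).
\end{align*}
For the empty list, $\gamma_\Lambda(E)=\infty$ whenever $E\ne\emptyset$. Hence $\gamma^*_\Lambda(Z)=\infty$ for this list.

\medskip
\noindent\emph{Step 1. If $c^k$ are weights with $\limsup_k\|c^k\|\le1$ and $\liminf_kGc^k\ge1$ on $E$, then $\gamma_\Lambda(E)\le1$.}

After passing to a subsequence, $c^k$ converges weakly to a weight $c$ with $\|c\|\le1$. Let $\eta>0$. By Mazur's lemma there are convex combinations $b^k$ of $\{c^i:i\ge k\}$ with $\|b^k-c\|\le\eta2^{-k}$. The weight $b=c+\sum_k|b^k-c|$ has norm at most $1+\eta$ and dominates every $b^k$. Thus $Gb\ge Gb^k\ge\inf_{i\ge k}Gc^i$ for all $k$, and so $Gb\ge1$ on $E$.

\medskip
\noindent\emph{Step 2. If $E_k\uparrow E$ and $\gamma^*_\Lambda(E)>1$, then $\gamma^*_\Lambda(E_k)>1$ for some $k$.}

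Otherwise there are $F_k\in\I$ and weights $c^k$ with $\|c^k\|\le1+1/k$ and $Gc^k\ge1$ on $E_k\setminus F_k$. Step 1 gives $\gamma_\Lambda(E\setminus\bigcup_kF_k)\le1$, a contradiction.

\medskip
\noindent\emph{Step 3. If $\gamma^*_\Lambda(E)>1$, then $\Lambda$ can be extended by one term to a list $\Lambda'$ with $\gamma^*_{\Lambda'}(E)>1$.}

Suppose not, and put $\lambda=\lambda_{J+1}$. For each $k$ extend $\Lambda$ by $(\mathcal V_k,k)$, where $\|\mathcal V_k\|\le1/k$. There are $F_k\in\I$ and a weight for this list, of norm at most $1+1/k$, whose image under $G$ is at least $1$ on $E\setminus F_k$. Split this weight into its part $c^k$ with $j\le J$ and its part $b^k=(b^k_{n,V})$ with $j=J+1$. Then $\|c^k\|\le1+1/k$, and $\sum_Vb^k_{n,V}\le2e^{\lambda n}$ for $n\ge k$. Put
$$D_{k,n}=\Big\{x:\sum_Vb^k_{n,V}1_V(x)\ge n^{-2}\Big\},\qquad D=\bigcap_{m\in\N}\ \bigcup_{n\ge k\ge m}D_{k,n}.$$

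An $(n,1/k)$-separated set has at most one point in each $V\in(\mathcal V_k)_0^{n-1}$. Hence $s_n(1/k,D_{k,n})\le2n^2e^{\lambda n}$. For fixed $m$, the set $\bigcup_{k=m}^nD_{k,n}$ is therefore covered by at most $2n^3e^{\lambda n}$ sets of $d_n$-diameter at most $2/m$. These families capture $D$. So $h^B(T,D)\le\lambda$, and $D\in\I$.

If $x\notin D$, then $Gb^k(x)\le\sum_{n\ge k}n^{-2}$ for all large $k$. Thus $\liminf_kGc^k\ge1$ on $E\setminus(D\cup\bigcup_kF_k)$. By Step 1, $\gamma^*_\Lambda(E)\le1$, a contradiction.

\medskip
\noindent\emph{Step 4. Construction of $\mu$.}

Write $Z=\phi(\N^\N)$ with $\phi$ continuous. Start from the empty list and apply Steps 3 and 2 alternately. We obtain pairs $(\U_j,N_j)$ and integers $m_j$ such that, for every $J$,
$$\gamma^*_{\Lambda_J}(Z_J)>1,$$
where $\Lambda_J=((\U_j,N_j))_{j\le J}$ and $Z_J=\phi\{\omega:\omega_j\le m_j\text{ for }j\le J\}$. A diagonal argument shows that the compact set $K=\bigcap_J\overline{Z_J}$ equals $\phi(\prod_j\{1,\dots,m_j\})$. In particular $K\subseteq Z$.

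Fix $J$. Let $\mathcal D$ be the convex set of those $f\in C(\overline{Z_J})$ which satisfy $f\le Gc$ for some $\Lambda_J$-weight $c$ with $\|c\|\le1$. Since $\gamma_{\Lambda_J}(\overline{Z_J})>1$, it is disjoint from the open convex set $\mathcal O=\{g:\min g>1\}$. The theorems of Hahn--Banach and Riesz give a non-zero signed measure $\mu_J$ on $\overline{Z_J}$ with $\int f\,d\mu_J\le\int g\,d\mu_J$ for $f\in\mathcal D$ and $g\in\mathcal O$. As $\mathcal O$ is stable under adding non-negative functions, $\mu_J$ is positive. Normalize it to a probability measure. Then $\int f\,d\mu_J\le1$ for all $f\in\mathcal D$.

Let $j\le J$, $n\ge N_j$ and $U\in(\U_j)_0^{n-1}$. Every continuous $f\le e^{\lambda_jn}1_U$ belongs to $\mathcal D$, and $U$ is open. Therefore $\mu_J(U)\le e^{-\lambda_jn}$.

Let $\mu$ be a weak star limit point of $(\mu_J)$. It is supported in $K$. Since the sets $U$ are open, it satisfies the same bounds for all $j$. It remains to choose $\ep_j$ so that each closed $d$-ball of radius $\ep_j$ lies in a member of $\U_j$.
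\end{proof}

\begin{cor}\label{cor-FH}
For every Souslin set $Z$ in a t.d.s. $(X,T)$,
$$h^B(T,Z)=\sup\{h^B(T,K):K\subseteq Z\text{ is compact}\}.$$
\end{cor}

\begin{proof}
Let $0\le\lambda<h^B(T,Z)$ and take all $\lambda_j$ equal to $\lambda$. Then $Z\notin\I$. The support of the resulting measure has dimensional entropy at least $\lambda$, by Lemma \ref{lem-basic}(3).
\end{proof}

\section{A positive answer to Question \ref{q1}}

In this section we lower sets of finite dimensional entropy. We map a compact set onto a circle by means of a Frostman measure, as Keleti, M\'ath\'e and Zindulka \cite{KMZ} do for metric spaces. We then pull back a random translate of a Cantor set, in the manner of the classical slicing and intersection theorems \cite{M}. The averaging over translates controls the entropy at all finer scales, and so no error from the tail entropy appears.

\begin{prop}\label{prop-slice}
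Let $K$ be compact with $H=h^B(T,K)<\infty$, and let $0<\delta<h<H$. Then there is a compact set $K'\subseteq K$ with $h-\delta\le h^B(T,K')\le h$.
\end{prop}

\begin{proof}
Put $\lambda=H-\delta$ and $\alpha=(h-\delta)/\lambda\in(0,1)$. By Theorem \ref{thm-frost} there are a probability measure $\mu$ supported in $K$ and $\ep>0$ such that $\mu(B_n(x,\ep))\le e^{-\lambda n}$ for all $x$ and all $n\ge N$. Take $\pi:L\to A^\N$ from Lemma \ref{lem-code}, with $\beta=1/2$. Let $\nu$ be the normalized image of $\mu|_L$ under $\pi$. There is a constant $C$ with $\nu[w]\le Ce^{-\lambda|w|}$ for every word $w$.

For each $n$, tile $[0,1]$ by closed intervals $I_w$, $w\in A^n$, of lengths $\nu[w]$, arranged in lexicographic order. If $w'$ extends $w$, then $I_{w'}\subseteq I_w$. We regard these intervals as arcs in $\T=\R/\Z$. For $x\in L$ let $f(x)\in\T$ be the point to which the intervals $I_{\pi(x)|_n}$ shrink. The map $f:L\to\T$ is continuous, and its image meets every $I_w$ of positive length. Hence $f$ is onto.

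Let $\Gamma\subseteq\T$ be the self-similar Cantor set with two pieces of ratio $2^{-1/\alpha}$. It has Hausdorff dimension $\alpha$, and it can be covered by $O(u^{-\alpha})$ arcs of length $u$ for $0<u\le1$. For $t\in\T$ consider the compact set
$$K_t=f^{-1}(\Gamma+t)\subseteq K.$$

We first bound its entropy from below. Suppose that $\pi K_t$ is captured by families of at most $e^{\sigma n}$ cylinders of length $n$. Then $\Gamma+t=f(K_t)$ is captured by families of at most $e^{\sigma n}$ arcs of length at most $Ce^{-\lambda n}$. This forces $\alpha\le\sigma/\lambda$. By \eqref{eq-code}, for every $t$,
$$h^B(T,K_t)\ge\dim\pi K_t\ge\lambda\alpha=h-\delta.$$

For the upper bound, fix $\eta>0$ and take $\rho\le\eta$ as in Lemma \ref{lem-code}(2). Since $h^B(\rho,L)\le H$, the set $L$ is captured by families $\F_n$ of subsets of $L$ of $d_n$-diameter at most $\rho$, with $\#\F_n\le e^{(H+\eta)n}$ for large $n$. Let $Y_n(t)$ be the number of pairs $(F,w)\in\F_n\times A^n$ such that $F$ meets $\pi^{-1}[w]$ and $I_w$ meets $\Gamma+t$. At most $Y_n(t)$ members of $\F_n$ meet $K_t$, and these members capture $K_t$.

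For large $n$ there are at most $e^{(H+2\eta)n}$ pairs $(F,w)$ such that $F$ meets $\pi^{-1}[w]$. The arc $I_w$ meets $\Gamma+t$ exactly when $t\in I_w-\Gamma$, and this set has Lebesgue measure $O(e^{-\lambda(1-\alpha)n})$. As $H-\lambda(1-\alpha)=h$, we obtain
$$\int_\T Y_n(t)\,dt=O\big(e^{(h+2\eta)n}\big).$$
So $\sum_ne^{-(h+3\eta)n}Y_n(t)<\infty$ for almost every $t$, and for such $t$ we have $h^B(\rho,K_t)\le h+3\eta$. Letting $\eta\to0$ along a sequence gives $h^B(T,K_t)\le h$ for almost every $t$.
\end{proof}

We can now answer Question \ref{q1}.

\begin{thm}\label{thm-finite}
Let $Z$ be a Souslin set in a t.d.s. $(X,T)$, with $h^B(T,Z)<\infty$. For each $0\le h<h^B(T,Z)$ there is a compact set $K_h\subseteq Z$ with $h^B(T,K_h)=h$. In particular, every t.d.s. with finite entropy is D-hereditarily lowerable.
\end{thm}

\begin{proof}
For $h=0$ take a singleton. Let $h>0$. By Corollary \ref{cor-FH} there is a compact set $K\subseteq Z$ with $h<h^B(T,K)<\infty$. Proposition \ref{prop-slice} gives compact sets $F_i\subseteq K$ with $h^B(T,F_i)\le h$ and $h^B(T,F_i)\to h$. Cut $F_i$ into finitely many compact pieces of diameter at most $1/i$, and keep a piece of full entropy. In this way we may assume $\diam F_i\to0$. The compact set $F\subseteq K$ of Lemma \ref{lem-glue} then has dimensional entropy $\sup_{i\in S}h^B(T,F_i)=h$.
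\end{proof}

\begin{rem}
Together with Lemma \ref{lem-basic}(2), the theorem shows that if a Souslin set has any subset of finite dimensional entropy $a$, then it has compact subsets of all dimensional entropies in $[0,a)$. So the only possible gap lies between the finite values and $+\infty$.
\end{rem}

\section{A complete answer to Question \ref{q2}}

In this section we show that $\sigma$-finite entropy is the exact condition for D-hereditary lowerability.

\subsection{A set with no intermediate entropy}

We build a set on which each scale reveals, by time $n$, what the preceding scale reveals by time $2n$. This kind of amplification underlies the diagonal example in \cite[\S 3]{HYZ2} and Wang's construction in \cite[\S 4]{W2}. Wang starts from an ergodic measure and uses the relative Sinai theorem. Our measure need not be invariant, so we use a second moment argument instead, as in percolation on trees \cite{Haw,Ly}.

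\begin{prop}\label{prop-gap}
Let $\mu$ be a Borel probability measure on $X$. Suppose that for every $\lambda>0$ there are $\ep>0$ and $N\in\N$ with $\mu(B_n(x,\ep))\le e^{-\lambda n}$ for all $x\in X$ and $n\ge N$. Then there is a compact set $K\subseteq\supp\mu$ with $h^B(T,K)=h(T,K)=+\infty$ such that
$$h^B(T,E)\in\{0,+\infty\}\quad\text{and}\quad h(T,E)\in\{0,+\infty\}\quad\text{for every }E\subseteq K.$$
\end{prop}

\begin{proof}
Put $\lambda_1=3$. Given $\lambda_k$, choose $\ep_k\le1/k$ and $N_k$ as in the hypothesis. Apply Lemma \ref{lem-code} with $\ep_k$ and $\beta=2^{-k-1}$ to get $\pi_k:L_k\to A_k^\N$, and set
$$q_k=\#A_k,\qquad\lambda_{k+1}=2^{k+2}\log q_k+1.$$
The compact set $L=\bigcap_kL_k$ has $\mu(L)\ge1/2$. For $x,y\in L$ let $\ell_k(x,y)\le\infty$ be the length of the longest common initial word of $\pi_k(x)$ and $\pi_k(y)$. By Lemma \ref{lem-code}(1),
\begin{equation}\label{eq-tail}
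\mu\{y\in L:\ell_k(x,y)\ge n\}\le e^{-\lambda_kn}\qquad(x\in L,\ n\ge N_k).
\end{equation}

\medskip
\noindent\emph{Step 1. A random compact set.}

For $k\in\N$, $n>N_{k+1}$ and $w\in A_{k+1}^n$, let $\theta_k(w)$ be uniformly distributed on $A_k^2$, all these variables being independent. Say that $x\in L$ \emph{passes the test} $(k,n)$ if
$$\theta_k\big(\pi_{k+1}(x)|_n\big)=\big(\pi_k(x)_{2n-1},\pi_k(x)_{2n}\big).$$
Let $K_m$ be the set of points of $L$ which pass all tests with $k,n\le m$. These sets are compact and decreasing. Put $K=\bigcap_mK_m$.

Different tests involve different random variables. A given point passes the test $(k,n)$ with probability $q_k^{-2}$. Hence $p_m=\mathbb P(x\in K_m)$ is positive and does not depend on $x\in L$. Two points $x,y$ both pass this test with probability $q_k^{-4}$ if $n>\ell_{k+1}(x,y)$, and with probability at most $q_k^{-2}$ otherwise. Put
$$u_1=e^{\ell_1},\qquad u_{k+1}=q_k^{\,2\max\{\ell_{k+1}-N_{k+1},\,0\}}\quad(k\in\N).$$
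Then
\begin{equation}\label{eq-pair}
\mathbb P(x,y\in K_m)\le p_m^2\prod_{k\ge2}u_k(x,y).
\end{equation}

By \eqref{eq-tail} and the choice of the $\lambda_k$, for every $x\in L$,
\begin{align*}
\int_Lu_1(x,y)^2\,d\mu(y)&\le e^{2N_1}+\sum_{n>N_1}e^{2n-3n}\le e^{2N_1}+1,\\
\int_Lu_{k+1}(x,y)^{2^{k+1}}\,d\mu(y)&\le1+\sum_{n>N_{k+1}}q_k^{2^{k+2}n}e^{-\lambda_{k+1}n}\le2.
\end{align*}
The weighted inequality of arithmetic and geometric means gives $\prod_{k\ge1}u_k\le\sum_{k\ge1}2^{-k}u_k^{2^k}$. Therefore
$$Q:=\int_L\int_L\prod_{k\ge1}u_k\,d\mu\,d\mu<\infty.$$

\medskip
\noindent\emph{Step 2. With positive probability, $\dim\pi_1K\ge1$.}

Let $\nu_m=p_m^{-1}\mu|_{K_m}$, and put
$$M_m=\nu_m(L),\qquad W_m=\int\!\!\int e^{\ell_1}\,d\nu_m\,d\nu_m\ge M_m^2.$$
We have $\mathbb EM_m=\mu(L)\ge1/2$, and $\mathbb EW_m\le Q$ by \eqref{eq-pair}. The Paley--Zygmund inequality gives $\mathbb P(M_m\ge1/4)\ge1/(16Q)$. Markov's inequality gives $\mathbb P(W_m>32Q^2)\le1/(32Q)$. So the event
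\begin{equation}\label{eq-good}
M_m\ge1/4\quad\text{and}\quad W_m\le32Q^2
\end{equation}
has probability at least $1/(32Q)$ for each $m$. With positive probability it occurs for infinitely many $m$. Fix such an outcome.

Any cover of $\pi_1K$ by cylinders has a finite subcover by disjoint cylinders $[w_i]$. The sets $V_i=L\cap\pi_1^{-1}[w_i]$ are open in $L$, so they cover $K_m$ for all large $m$. For a large $m$ satisfying \eqref{eq-good}, the Cauchy--Schwarz inequality yields
$$\frac1{16}\le\Big(\sum_i\nu_m(V_i)\Big)^2\le\sum_i\nu_m(V_i)^2e^{|w_i|}\cdot\sum_ie^{-|w_i|}\le32Q^2\sum_ie^{-|w_i|}.$$
Thus $\pi_1K$ has positive one-dimensional Hausdorff measure. In particular $h^B(T,K)\ge1$, by \eqref{eq-code}.

\medskip
\noindent\emph{Step 3. Amplification.}

Let $n>N_{k+1}$. For $x\in K$, the word $\pi_{k+1}(x)|_n$ determines the letters of $\pi_k(x)$ in positions $2N_{k+1}+1,\dots,2n$. Hence, for $w\in A_{k+1}^n$, the set $\pi_k(K\cap\pi_{k+1}^{-1}[w])$ is covered by at most $q_k^{2N_{k+1}}$ cylinders of length $2n$. It follows that, for every $E\subseteq K$,
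$$\dim\pi_{k+1}E\ge2\dim\pi_kE,\qquad\udim\pi_{k+1}E\ge2\udim\pi_kE.$$
If $h^B(T,E)>0$, then $h^B(\ep_k,E)>0$ for some $k$. By \eqref{eq-code}, for every $l$,
$$h^B(T,E)\ge\dim\pi_{k+l}E\ge2^l\dim\pi_kE\ge2^lh^B(\ep_k,E).$$
So $h^B(T,E)=+\infty$. The same argument applies to $h(T,E)$, with $\udim$ and $r(\ep_k,E)$. By Step 2 both entropies of $K$ are positive, hence infinite.
\end{proof}

\subsection{The characterization}

The \emph{lower local entropy} of a Borel probability measure $\mu$ at $x$ is (see \cite{BK,FH})
$$\underline h_\mu(T,x)=\lim_{\ep\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\ep)).$$

\begin{thm}\label{thm-D}
For a Souslin set $Z$ in a t.d.s. $(X,T)$ the following are equivalent.
\begin{enumerate}
\item Every Souslin subset of $Z$ is D-lowerable.
\item For every Souslin set $Z'\subseteq Z$ and $0\le h<h^B(T,Z')$, there is a compact set $K_h\subseteq Z'$ with $h^B(T,K_h)=h$.
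\item $Z$ has $\sigma$-finite entropy.
\item There is no Borel probability measure $\mu$ with $\mu(Z)=1$ and $\underline h_\mu(T,x)=+\infty$ for $\mu$-a.e. $x$.
\end{enumerate}
If these conditions fail, then $Z$ contains a compact set as in Proposition \ref{prop-gap}. In particular, $(X,T)$ is D-hereditarily lowerable if and only if $X$ has $\sigma$-finite entropy.
\end{thm}

\begin{proof}
Assume (3). By Lemma \ref{lem-basic}(2), $Z$ is covered by Borel sets $F_1,F_2,\dots$ of finite dimensional entropy. Given $Z'$ and $h$ as in (2), one of the Souslin sets $Z'\cap F_j$ has dimensional entropy greater than $h$. Theorem \ref{thm-finite} applies to it, and (2) follows. Clearly (2) implies (1).

Still assuming (3), suppose that $\mu$ is a measure of the kind excluded in (4). Choose $j$ with $\mu(F_j)>0$, and $\lambda>h^B(T,F_j)$. Almost every $x\in F_j$ admits an $m$ such that $\mu(B_n(x,1/m))\le e^{-\lambda n}$ for all $n\ge m$. One value of $m$ works on a subset of positive outer measure. This contradicts Lemma \ref{lem-basic}(3), so (4) holds.

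Now assume that (3) fails. Theorem \ref{thm-frost}, with $\lambda_j=j$, gives a measure supported in $Z$ which satisfies the hypothesis of Proposition \ref{prop-gap}. This measure violates (4), and the compact set given by the proposition violates (1) and (2).
\end{proof}

\section{A complete answer to Question \ref{q3}}

In this section we treat covering entropy.

\subsection{Compact sets of finite entropy}

We need to know that a compact set of finite entropy is lowerable, whatever the entropy of the ambient system. When the system has finite entropy this is Wang's theorem \cite{W2}. The main idea below, to select a block of consecutive leaves of a tree, is also his. We include a proof which works directly with the metric.

\begin{lem}\label{lem-block}
Let $K$ be compact with $H=h(T,K)<\infty$, and let $0<3\delta<h<H$. There is $\ep>0$ with the following property. For every $\rho>0$ there are arbitrarily large $n$ and $(n,\ep)$-separated sets $F\subseteq K$ such that
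$$\#F\ge e^{(h-3\delta)n},\qquad\diam F\le2\rho,\qquad r_m(\rho,F)\le2e^{hm}\ \text{ for all }m\in\N.$$
\end{lem}

\begin{proof}
Choose $\ep$ so that, for infinitely many $n$, there is an $(n,\ep)$-separated set $E\subseteq K$ with $\#E\ge e^{(H-\delta)n}$. Fix $\rho>0$ and an integer $p>(H+\delta)/\delta$. Take a large $n$ of this kind, and put $m_l=\lceil ln/p\rceil$ for $1\le l\le p$.

Let $S_l$ be a maximal $(m_l,\rho/p)$-separated subset of $K$. As $n$ is large, $\#S_l\le e^{(H+\delta)m_l}$. Put $S_{p+1}=E$, and choose maps $g_l:S_{l+1}\to S_l$ with $d_{m_l}(x,g_lx)\le\rho/p$. The map $G_l=g_l\circ\dots\circ g_p:E\to S_l$ satisfies $d_{m_l}(x,G_lx)\le\rho$. The fibres of $G_{l+1}$ refine those of $G_l$. So we can order $E$ linearly in such a way that every fibre of every $G_l$ is an interval.

Take $b$ disjoint intervals $F_1,\dots,F_b$ in $E$, each with $\lceil e^{(h-3\delta)n}\rceil$ points, where $b\ge\frac14e^{(H-h+2\delta)n}$. Along $E$ the map $G_l$ changes its value fewer than $\#S_l$ times. Hence $\sum_i(\#G_lF_i-1)\le\#S_l$. Divide by $\#S_l$ and sum over $l$. We find an interval $F=F_i$ such that, for all $l$,
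\begin{equation}\label{eq-block}
\#G_lF\le1+\frac{p\,\#S_l}{b}\le1+4p\exp\big((H+\delta)m_l-(H-h+2\delta)n\big).
\end{equation}

For $l=1$ the exponential tends to $0$ as $n\to\infty$. Thus $\#G_1F=1$ and $\diam F\le2\rho$. For $m\le n$ let $l$ be least with $m\le m_l$, so that $m_l\le m+n/p+1$. Since $(H+\delta)m-(H-h+\delta)n\le hm$, the exponent in \eqref{eq-block} is at most
$$hm+(H+\delta)(n/p+1)-\delta n.$$
The sum of the last two terms tends to $-\infty$ with $n$. Hence $r_m(\rho,F)\le\#G_lF\le1+e^{hm}$. For $m>n$ we simply use $\#F\le2e^{hm}$.
\end{proof}

\begin{prop}\label{prop-cover}
In any t.d.s., every compact set $K$ with $h(T,K)<\infty$ is lowerable.
\end{prop}

\begin{proof}
It suffices to treat $0<h<h(T,K)$. Fix $0<\delta<h/3$. Apply Lemma \ref{lem-block} with $\rho=1/i$ and $n\ge i$ to get finite sets $F_i$, $i\in\N$, and join them by Lemma \ref{lem-glue}. The result is a compact subset of $K$ with covering entropy in $[h-3\delta,h]$.

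So there are non-empty compact sets $K_i\subseteq K$ with $h(T,K_i)\le h$ and $h(T,K_i)\to h$. Choose $m_i$ such that
$$r_m(1/i,K_i)\le e^{(h+1/i)m}\qquad\text{for }m\ge m_i.$$
Cut $K_i$ into finitely many compact pieces of $d_{m_i}$-diameter at most $1/i$, and let $K_i'$ be a non-empty piece of full entropy. For $K_i'$ the displayed bound holds for all $m\in\N$. Lemma \ref{lem-glue}, applied to $(K_i')$, gives a compact subset of $K$ of entropy at most $h$. It contains infinitely many of the $K_i'$, so its entropy equals $h$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm-C}
For a compact set $K$ in a t.d.s. $(X,T)$ the following are equivalent.
\begin{enumerate}
\item Every closed subset of $K$ is lowerable.
\item $K$ has weakly finite entropy.
\end{enumerate}
If these conditions fail, then $K$ contains a countable compact set $F$ with a unique limit point such that $h(T,F)=+\infty$ and $h(T,E)\in\{0,+\infty\}$ for all $E\subseteq F$. In particular, $(X,T)$ is hereditarily lowerable if and only if $X$ has weakly finite entropy.
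\end{thm}

\begin{proof}
Assume (2). This condition passes to subsets, so it is enough to show that $K$ itself is lowerable. By Proposition \ref{prop-cover} we may assume $h(T,K)=+\infty$, and we need only find, for each $0<h<\infty$, a compact subset whose entropy is finite and at least $h$.

Choose $\ep>0$, integers $n_i\to\infty$ and $(n_i,\ep)$-separated sets $E_i\subseteq K$ with $\#E_i=\lceil e^{(h+2)n_i}\rceil$. We claim that there is $j\in\N$ with the following property: for every $\rho>0$ and infinitely many $i$, some ball $B_{\lceil n_i/j\rceil}(x,\rho)$ contains at least $e^{hn_i}$ points of $E_i$.

Otherwise, for each $j$ there is $\ep_j>0$ such that, for all large $i$, every ball $B_{\lceil n_i/j\rceil}(x,\ep_j)$ contains fewer than $e^{hn_i}$ points of $E_i$. Take $J$ from Definition \ref{def}(2) for this sequence. Then $\#E_i\le Je^{n_i}e^{hn_i}$ for all large $i$, which is false. This proves the claim.

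By the claim there are $i_k\to\infty$ and $F_k\subseteq E_{i_k}$ with $\#F_k\ge e^{hn_{i_k}}$, such that $F_k$ lies in a Bowen ball of order $\lceil n_{i_k}/j\rceil$ and radius $1/k$. For $m\le n_{i_k}/j$ we have $r_m(1/k,F_k)=1$. For larger $m$ we have
$$r_m(1/k,F_k)\le\#E_{i_k}\le2e^{(h+2)jm}.$$
Lemma \ref{lem-glue} gives a compact subset of $K$ with entropy in $[h,(h+2)j]$. Thus (1) holds.

\medskip
Now assume that (2) fails for the sequence $(\ep_j)$. Let $\xi_j$ be a partition of $X$ into $q_j$ sets of diameter at most $1/j$. Choose $t_j>0$ with $\sum_jt_j\log q_j\le1/2$. For each $i$ choose $n_i\ge i$ such that $q_1\cdots q_i\le e^{n_i/4}$ and such that $K$ has no decomposition as in Definition \ref{def}(2) with $J=i$ and $n=n_i$.

Let $E_i\subseteq K$ be maximal among the sets which are $(\lceil n_i/j\rceil,\ep_j)$-separated for all $j\le i$ simultaneously. By maximality, $K$ is covered by the balls $B_{\lceil n_i/j\rceil}(y,\ep_j)$ with $y\in E_i$ and $j\le i$. The choice of $n_i$ therefore forces $\#E_i>e^{n_i}$. On the other hand, the partition
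$$\bigvee_{j\le i}(\xi_j)_0^{\lceil t_jn_i\rceil-1}$$
has at most $\prod_{j\le i}q_j^{t_jn_i+1}\le e^{3n_i/4}$ atoms. So one atom contains a set $F_i\subseteq E_i$ with $\#F_i\ge e^{n_i/4}$. For each $j\le i$, this set has $d_{\lceil t_jn_i\rceil}$-diameter at most $1/j$. In particular $\diam F_i\le1/i$. Let $S$ and $F$ be given by Lemma \ref{lem-glue}. Then $F$ is countable and compact, with a unique limit point.

For $E\subseteq F$ put
$$\alpha(E)=\limsup_{i\in S,\ i\to\infty}\frac1{n_i}\log^+\#(E\cap F_i).$$
Since $E\cap F_i$ is $(\lceil n_i/j\rceil,\ep_j)$-separated for $i\ge j$, we have $h(T,E)\ge j\alpha(E)$ for every $j$. So $\alpha(E)>0$ implies $h(T,E)=+\infty$. This applies to $E=F$.

Suppose $\alpha(E)=0$, and fix $j\in\N$ and $\eta>0$. For large $i\in S$ we have $\#(E\cap F_i)\le e^{\eta t_jn_i}$. Then $r_m(1/j,E\cap F_i)$ is at most $1$ for $m\le t_jn_i$, and at most $e^{\eta m}$ for larger $m$. Lemma \ref{lem-glue} with $\lambda=0$ gives $h(T,E)=0$. Hence $F$ has the stated properties, and (1) fails.
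\end{proof}

\section{A negative answer to Question \ref{q4}}

In this section we compare the two hereditary properties with each other and with the entropy of invariant measures.

\subsection{Three examples}

Let $A_0=\{0\}$, and let $A_j$, $j\in\N$, be disjoint sets with $\#A_j=3^{2^j}$, none containing $0$. A letter of $A_j$ is said to have \emph{type} $j$. Put $|0|=0$, and $|a|=1/j$ for $a\in A_j$ with $j\in\N$. The set $\mathcal A=\bigcup_{j\ge0}A_j$ is compact in the metric given by $\varrho(a,a')=\max\{|a|,|a'|\}$ for $a\ne a'$. Let $T$ be the left shift on $\mathcal A^\Z$, with the metric
$$d(x,y)=\sup_{m\in\Z}2^{-|m|}\varrho(x_m,y_m).$$

We say that $x$ \emph{switches} at $m$ if $x_m$ and $x_{m+1}$ have different types. This is an open condition on $x$. So the set $Y=\bigcup_{j\ge0}A_j^\Z$ of sequences with no switch, and the set $W$ of sequences with at most one switch, are both closed and invariant.

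\begin{prop}\label{prop-ex}
There are subsystems $X_1$ and $X_2$ of $\mathcal A^\Z$ containing $Y$ such that:
\begin{enumerate}
\item $Y$ has infinite entropy and is hereditarily lowerable;
\item $X_1$ is D-hereditarily lowerable but not hereditarily lowerable;
\item $X_2$ is not D-hereditarily lowerable;
\item $Y$, $X_1$ and $X_2$ have the same invariant measures, and all the ergodic ones have finite entropy.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The system $Y$ contains full shifts of arbitrarily large entropy. Given $(\ep_j)$, choose $k\ge1/\ep_1$. The set $A_0^\Z\cup\bigcup_{j\ge k}A_j^\Z$ lies in one Bowen ball of radius $\ep_1$, of any order. The rest of $Y$ has finite entropy, say less than $J$, where $J\ge2$. Use these two sets as the first and the $J$-th piece in Definition \ref{def}(2). Thus $Y$ has weakly finite entropy, and Theorem \ref{thm-C} applies.

(2) Let $n_i=4^i$. For $1\le j\le i$ let $I_{i,j}$ be the set of integers in $[2^{-j}n_i,2^{1-j}n_i)$. There are exactly $3^{n_i}$ words of type $j$ on $I_{i,j}$. Choose a set $E_i$ of $3^{n_i}$ sequences which have type $j$ on $I_{i,j}$ for each $j\le i$ and vanish elsewhere, in such a way that restriction to each $I_{i,j}$ is injective on $E_i$. Put
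$$X_1=W\cup\bigcup_{i\in\N,\ m\in\Z}T^mE_i.$$
The switches of a point of $E_i$ are at least $2^i$ apart. So a limit of points of $T^mE_i$ with $i\to\infty$ lies in $W$. For fixed $i$ and $|m|\to\infty$, the limit is the zero sequence. Hence $X_1$ is closed.

Each point of $X_1$ has constant type from some coordinate on. The set of sequences of type $j$ from coordinate $m$ on has entropy at most $\log\#A_j$. Thus $X_1$ has $\sigma$-finite entropy, and it is D-hereditarily lowerable by Theorem \ref{thm-D}.

Since $2^{1-j}\le1/j$, distinct points of $E_i$ have $d_{\lceil n_i/j\rceil}$-distance at least $1/j$ for each $j\le i$. Take $\ep_j=1/(3j)$. A decomposition of $X_1$ as in Definition \ref{def}(2), with $n=n_i$ and $i\ge J$, would give $3^{n_i}\le Je^{n_i}$. This fails for large $i$. By Theorem \ref{thm-C}, $X_1$ is not hereditarily lowerable.

(3) Cut the non-negative integers into consecutive intervals $I_1,I_2,\dots$ with $\#I_l=l$. Let $P$ be the compact set of sequences which vanish at negative coordinates and have type $j$ on $I_l$ whenever $l\equiv2^{j-1}\pmod{2^j}$. As in (2), the set
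$$X_2=W\cup\bigcup_{m\in\Z}T^mP$$
is closed and invariant. Let $\mu$ be the product of the uniform measures on $P$.

The non-negative coordinates of type $j$ have density $2^{-j}$. If $x\in P$ and $\ep<1/J$, then every point of $P\cap B_n(x,\ep)$ agrees with $x$ at all coordinates in $[0,n)$ of types $1,\dots,J$. Therefore
$$\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\ep))\ge\sum_{j=1}^J2^{-j}\log\#A_j=J\log3.$$
So $\underline h_\mu(T,x)=+\infty$ on $P$, and Theorem \ref{thm-D} applies.

(4) For every point of $X_1\cup X_2$, the positive switching times have density zero. By the ergodic theorem, an invariant measure gives mass zero to the set of points which switch at $0$. Hence it is carried by $Y$. An ergodic measure is then carried by a single $A_j^\Z$, and has entropy at most $\log\#A_j$.
\end{proof}

\subsection{Comparison of the properties}

\begin{thm}\label{thm-chain}
For a t.d.s. $(X,T)$, each of the following conditions implies the next, and none of the implications can be reversed.
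\begin{enumerate}
\item $(X,T)$ has finite entropy.
\item $(X,T)$ is hereditarily lowerable.
\item $(X,T)$ is D-hereditarily lowerable.
\item Every ergodic measure of $(X,T)$ has finite entropy.
\end{enumerate}
Moreover, neither (2) nor (3) is determined by the invariant measures of the system.
\end{thm}

\begin{proof}
The first implication is Wang's theorem \cite{W2}, and is contained in Proposition \ref{prop-cover}. If (3) fails, Theorem \ref{thm-D} gives a compact set of infinite covering entropy whose subsets all have covering entropy $0$ or $+\infty$. So (2) fails too.

Assume (3), and let $\mu$ be ergodic. By Theorem \ref{thm-D} and Lemma \ref{lem-basic}(2), some Borel set $F$ has $\mu(F)>0$ and $h^B(T,F)<\infty$. The set $\bigcup_{i\ge0}T^iF$ has full measure and the same dimensional entropy. Bowen \cite[Theorem 1]{B2} proved that the entropy of an invariant measure is at most the dimensional entropy of any set of full measure. Hence (4) holds.

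The remaining assertions follow from Proposition \ref{prop-ex}.
\end{proof}

\begin{rem}
The implication from (2) to (4) is the second theorem of \cite{W2}, and Theorem \ref{thm-chain} places D-hereditary lowerability strictly between these two conditions. The examples above are far from minimal. We do not know whether the last two implications remain strict among minimal systems.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Grundlehren Math. Wiss. {\bf 314}, Springer-Verlag, Berlin, 1996.

\bibitem{B1} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc., {\bf 153} (1971), 401--414.

\bibitem{B2} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc., {\bf 184} (1973), 125--136.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, Lecture Notes in Math. {\bf 1007}, Springer-Verlag, 1983, 30--38.

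\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput., {\bf 34} (2005), 358--372.

\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principles for topological entropies of subsets}, J. Funct. Anal., {\bf 263} (2012), 2228--2254; arXiv:1012.1103.

\bibitem{Hav} W. E. Haver, \emph{A covering property for metric spaces}, Lecture Notes in Math. {\bf 375}, Springer-Verlag, 1974, 108--113.

\bibitem{Haw} J. Hawkes, \emph{Trees generated by a simple branching process}, J. London Math. Soc. (2), {\bf 24} (1981), 373--384.

\bibitem{How} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3), {\bf 70} (1995), 581--604.

\bibitem{HYZ1} W. Huang, X. Ye and G. H. Zhang, \emph{Lowering topological entropy over subsets}, Ergod. Th. and Dynam. Sys., {\bf 30} (2010), 181--209.

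\bibitem{HYZ2} W. Huang, X. Ye and G. H. Zhang, \emph{Lowering topological entropy over subsets revisited}, Trans. Amer. Math. Soc., {\bf 366} (2014), 4423--4442; arXiv:1206.0518.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics {\bf 156}, Springer-Verlag, New York, 1995.

\bibitem{KMZ} T. Keleti, A. M\'ath\'e and O. Zindulka, \emph{Hausdorff dimension of metric spaces and Lipschitz maps onto cubes}, Int. Math. Res. Not., (2014), 289--302.

\bibitem{Ly} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab., {\bf 18} (1990), 931--958.

\bibitem{M} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, Cambridge, 1995.

\bibitem{Ro} C. A. Rogers, \emph{Sets non-$\sigma$-finite for Hausdorff measures}, Mathematika, {\bf 9} (1962), 95--103.

\bibitem{W1} X. Wang, \emph{Lowering topological entropy and asymptotic $h$-expansiveness for amenable group actions}, preprint, arXiv:2510.19613.

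\bibitem{W2} X. Wang, \emph{Hereditary lowerability of topological dynamical systems}, preprint, arXiv:2608.07115.

\bibitem{YZ} X. Ye and G. H. Zhang, \emph{Entropy points and applications}, Trans. Amer. Math. Soc., {\bf 359} (2007), 6167--6186.

\end{thebibliography}

\end{document}
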